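\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pr}{Proposition}[section]
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Elliptic Calogero-Moser System as a Symmetry Reduction of KP Hierarchy\\
and Completeness of the Trigonometric Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliptic nonisospectral flows are introduced for KP hierarchy by means of
operator-valued M\"obius transformations. It is proved that the associated
symmetry constraint gives the elliptic Calogero-Moser system, with all its
solutions. The completeness problem of Bogdanov, Konopelchenko and Orlov for
the trigonometric reduction is solved. Their generators with parameter $h$
produce a solution if and only if no two eigenvalues of its Lax matrix differ
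by $h$, while general matrix M\"obius flows produce every solution.
\end{abstract}

\section{Introduction}
The present paper continues the line of the works \cite{BK,BKO}, where rational
and trigonometric Calogero-Moser (CM) systems were derived from KP hierarchy by
requiring that a nonisospectral flow coincide with the shift of $x$. The flows
of Bogdanov, Konopelchenko and Orlov \cite{BKO} are generated by operators
$\hat r$ of finite rank with $\hat r^2=h\hat r$. Their paper ends with the
question whether all solutions of the trigonometric system arise in this way.
Here we answer this question and extend the reduction to the elliptic system.

The answer is negative, and we find the missing solutions exactly: they are
those whose Lax matrix has two eigenvalues differing by $h$ (Proposition
\ref{criterion}). The gap is closed by defining the flow directly as a M\"obius
transformation of the matrix $\Phi$ of squared eigenfunction potentials, as
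was done for $h=0$ in \cite{BK}. The same definition makes sense for infinitely
many wave functions, and then the flow can have a second period. The constraint
for such flows gives the elliptic CM system and all its solutions (Propositions
\ref{poles} and \ref{complete}). Finitely many wave functions cannot do this.

The correspondence between CM particles and poles of KP solutions is well
understood; see \cite{Haine,Zab} for the trigonometric case and
\cite{Kr,BZN,PZ} for the elliptic case. Families of KP solutions elliptic in an
additional parameter were studied in \cite{AKV}. These works do not consider
whether the shift of $x$ is a nonisospectral flow. The absence of eigenvalues
differing by $h$ appears in \cite{Haine} as a genericity assumption in a soliton
parametrization. We use several known tools: rank one conditions and the
linearization of Riccati equations \cite{KG,GK,DMH}, the spectral representation
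of wave functions \cite{ANP}, minimal realizations and the eigenvector test of
linear systems theory \cite{Kailath}, and the classical replacement of an
elliptic particle by an infinite chain of hyperbolic ones (cf.\ \cite{Cal}).

\section{Three Levels of KP Hierarchy}
We begin with the equations of the hierarchy in the form of \cite{BK}, using
the spectral parameter $z=1/\lambda$. Let $t=(t_1,t_2,\dots)$, $x=t_1$, $y=t_2$,
$$
\xi(z)=\sum_{k\ge1}t_kz^k,\qquad
T_zf(t)=f\Bigl(t_1-\frac1z,\,t_2-\frac1{2z^2},\,\dots\Bigr).
$$
Functions of $t$ are holomorphic in a ball of the space with the norm
$\sum|t_k|R^k$, for some $R$. The ball is decreased when necessary, and
identities containing $T_z$ are meant for large $z$. A $\tau$-function and its
potential $u=-\partial_x\ln\tau$ satisfy the differential Fay identity
\begin{equation}
(w-z)\,\tau\,T_zT_w\tau=(w-z+T_zu-T_wu)\,T_z\tau\,T_w\tau. \label{fay}
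\end{equation}

\noindent 1. The first level is the hierarchy for the potential. It is the
logarithmic $x$-derivative of (\ref{fay}),
\begin{equation}
\partial_x(T_zu-T_wu)=(w-z+T_zu-T_wu)(T_zu+T_wu-T_zT_wu-u), \label{KP}
\end{equation}
and its expansion starts with the KP equation
\begin{equation}
\partial_x\bigl(u_{t_3}-\tfrac14u_{xxx}+\tfrac32u_x^2\bigr)=\tfrac34u_{yy}.
\label{KP3}
\end{equation}

\noindent 2. The second level consists of wave functions and dual wave functions,
\begin{align}
z(\Psi-T_z\Psi)&=\Psi_x+(T_zu-u)\Psi, \label{L1}\\
z(\wt\Psi-T_z\wt\Psi)&=T_z\wt\Psi_x+(u-T_zu)T_z\wt\Psi. \label{L2}
\end{align}
Applying (\ref{L1}) twice, we get
$$
zwT_wT_z\Psi=(z-\partial_x-T_wT_zu+T_wu)(w-\partial_x-T_wu+u)\Psi .
$$
If $\Psi\not\equiv0$, the symmetry of this expression in $z,w$ is equation
(\ref{KP}). Solving (\ref{L1}) recursively, we also get
\begin{equation}
T_z^{-1}\Psi=\sum_{k\ge0}z^{-k}D_k\Psi,\qquad
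D_k=\partial_x^k+\text{lower terms}, \label{Dk}
\end{equation}
where the scalar differential operators $D_k$ depend only on $u$. In particular,
all $t_k$-derivatives of $\Psi$ are expressed through its $x$-derivatives. Hence
a wave function is determined by its restriction to a line parallel to the
$x$-axis, and also by the function $z\mapsto T_z^{-1}\Psi$ at one point $t$. The
same holds for $\wt\Psi$, with $T_z$ instead of $T_z^{-1}$.

\medskip
\noindent 3. Let $\Psi$ be a column with values in a Hilbert space of dimension
$N\le\infty$, and let $\wt\Psi$ be a row with values in the dual space. The third
level is formed by bounded operators $\Phi(t)$ such that
\begin{equation}
z(\Phi-T_z\Phi)=\Psi\,T_z\wt\Psi. \label{L3}
\end{equation}
This equation defines $\Phi$ up to a constant. Its first two orders are
\begin{equation}
\Phi_x=\Psi\wt\Psi,\qquad \Phi_y=\Psi_x\wt\Psi-\Psi\wt\Psi_x. \label{Phixy}
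\end{equation}

We fix a complex number $h\ne0$ and put $\gamma=h/2$, $\omega'=2\pi{\rm i}/h$.
A solution $(u,\Psi,\wt\Psi,\Phi)$ of (\ref{KP}), (\ref{L1}), (\ref{L2}),
(\ref{L3}) will be called a {\em frame} of rank $N$. For $N=\infty$ we require in
addition that $\Phi+h\Pi$ be holomorphic with values in the trace class, for some
constant orthogonal projector $\Pi$. For $N<\infty$ we put $\Pi=0$. Standard facts
on traces and Fredholm determinants can be found in \cite{Simon}.

\section{Nonisospectral Flows}
\subsection{M\"obius-type Flows}
Let $c=c(\Theta)=(e^{h\Theta}-1)/h$ and $M=(1-c\Phi)^{-1}$. We define
\begin{equation}
\Phi^\Theta=e^{h\Theta}\Phi M,\quad \Psi^\Theta=e^{h\Theta}M\Psi,\quad
\wt\Psi^\Theta=\wt\Psi M,\quad u^\Theta=u+c\wt\Psi M\Psi. \label{flow}
\end{equation}
For finite matrices these formulae come from \cite{BK,BKO}. We check that they
apply to every frame.

\begin{pr}
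The formulae (\ref{flow}) transform a frame into a frame, and they define a local
one-parametric group with the equations
\begin{equation}
\partial_\Theta\Phi=\Phi^2+h\Phi,\quad \partial_\Theta\Psi=(\Phi+h)\Psi,\quad
\partial_\Theta\wt\Psi=\wt\Psi\Phi,\quad \partial_\Theta u=\wt\Psi\Psi.
\label{gen}
\end{equation}
\end{pr}
{\bf Proof.} Write $T=T_z$, $\Psi'=M\Psi$, $\wt\Psi'=\wt\Psi M$, $d=u^\Theta-u$.
By (\ref{L3}),
$$
z(M-TM)=c\,\Psi'\,T\wt\Psi'.
$$
Since $c\Phi M=M-1$, this gives (\ref{L3}) for $\Phi^\Theta$. It also gives
\begin{align*}
z(\Psi'-T\Psi')&=zM(\Psi-T\Psi)+(Td)\Psi', & \Psi'_x&=M\Psi_x+d\Psi',\\
z(\wt\Psi'-T\wt\Psi')&=z(\wt\Psi-T\wt\Psi)\,TM+d\,T\wt\Psi', &
\wt\Psi'_x&=\wt\Psi_xM+d\wt\Psi'.
\end{align*}
Thus (\ref{L1}), (\ref{L2}) hold with the potential $u+d$. Equation (\ref{KP})
follows from (\ref{L1}), or is evident if $\Psi\equiv0$. The trace class condition
is preserved, because
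$$
\Phi^\Theta+h\Pi=(e^{h\Theta}-ch\Pi)(\Phi+h\Pi)M .
$$
Equations (\ref{gen}) follow by differentiation, and the group law follows from
$1-c(\Theta_1+\Theta_2)\Phi=(1-c(\Theta_1)\Phi)(1-c(\Theta_2)\Phi^{\Theta_1})$.\eop

The operator $1+ch\Pi=1-\Pi+e^{h\Theta}\Pi$ is invertible for all $\Theta$.
Therefore
$$
\Delta(\Theta;t)=\det\bigl[(1-c\Phi)(1+ch\Pi)^{-1}\bigr]
=\det\bigl[1-c(\Phi+h\Pi)(1+ch\Pi)^{-1}\bigr]
$$
is an entire function of $\Theta$ with the period $\omega'$. It vanishes when
$1/c(\Theta)$ is an eigenvalue of $\Phi$, and the order of the zero is the
algebraic multiplicity. Differentiating the determinant, we find
\begin{equation}
u^\Theta=u-\partial_x\ln\Delta,\qquad
\partial_\Theta\ln\Delta=-\tr(\Phi^\Theta+h\Pi). \label{logD}
\end{equation}
So $u^\Theta$ is meromorphic in the whole $\Theta$-plane.

\subsection{Flows with Degenerate Generators}
The flows of \cite{BKO} correspond to special frames of finite rank. Let $\tau$ be
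a $\tau$-function, and let
$$
\psi(z;t)=e^{\xi(z)}\frac{T_z\tau}{\tau},\qquad
\wt\psi(w;t)=e^{-\xi(w)}\frac{T_w^{-1}\tau}{\tau},\qquad
\chi(z,w;t)=\frac{T_zT_w^{-1}\tau}{(z-w)\tau}
$$
be its Baker-Akhiezer functions and its Cauchy kernel. The kernel is assumed to be
holomorphic for $|z|,|w|\ge R$, $z\ne w$. By $\oint$ we denote the integral over
the circle of radius $R$, divided by $2\pi{\rm i}$. We admit any radius, since
otherwise the size of the spectrum would be a trivial obstruction to completeness.
The Hirota identity reads $\oint\psi(z;t)\wt\psi(z;s)\,dz=0$.

A column $\rho(z)$ and a row $\wt\rho(z)$ of $N$ square integrable weight
functions define a frame \cite{BK,BKO}:
\begin{equation}
\begin{gathered}
\Psi=\oint\psi\rho\,dz,\qquad \wt\Psi=\oint\wt\psi\wt\rho\,dw,\\
\Phi=\oint\!\!\oint_{|z|>|w|}\chi(z,w)e^{\xi(z)-\xi(w)}\rho(z)\wt\rho(w)\,dz\,dw .
\end{gathered}\label{weights}
\end{equation}
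The inequality shows the side from which the boundary value of the Cauchy integral
is taken. The opposite side gives a matrix $\Phi_<$, and
$\Phi-\Phi_<=\oint\rho\wt\rho\,dz$. The condition imposed on the weights in
\cite{BKO}, which yields $\hat r^2=h\hat r$, becomes
\begin{equation}
\oint\rho\wt\rho\,dz=-h\cdot1,\qquad\text{that is,}\qquad \Phi_<=\Phi+h
\label{pairing}
\end{equation}
(the sign comes from the change $z=1/\lambda$). We say that a frame given by
(\ref{weights}), (\ref{pairing}) {\em has a degenerate generator}. It is shown in
\cite{BKO} that the flow of this generator is (\ref{flow}), and that $\tau\Delta$
is a $\tau$-function for $u^\Theta$.

These frames have an additional property. The definitions give, for large $z$ and
for large $w$ respectively,
\begin{equation}
\oint\chi\,e^{-\xi(w)}\wt\rho(w)\,dw=\frac{T_z\tau}{z\tau}\,T_z\wt\Psi,\qquad
\oint\chi\,e^{\xi(z)}\rho(z)\,dz=-\frac{T_w^{-1}\tau}{w\tau}\,T_w^{-1}\Psi .
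\label{inner}
\end{equation}
These are the inner integrals in $\Phi$ and in $\Phi_<$, and they are holomorphic
outside the circle. Hence $\Phi$ depends on $\wt\rho$ only through $\wt\Psi$, and
$\Phi_<$ depends on $\rho$ only through $\Psi$. In particular, under the condition
(\ref{pairing}) we have, for a constant column $v$ and a constant row $\ell$,
\begin{equation}
\wt\Psi v\equiv0\ \Rightarrow\ \Phi v=0,\qquad\qquad
\ell\Psi\equiv0\ \Rightarrow\ \ell(\Phi+h)=0. \label{null}
\end{equation}
For a general frame, $\Phi v$ and $\ell\Phi$ in this situation are only constant.

\subsection{Elliptic Flows}
Let ${\rm Re}(h\omega)>0$. We call the flow of a frame {\em elliptic} if after the
time $\omega$ the operator $\Phi$ returns to itself up to a constant change of
basis:
\begin{equation}
\Phi^\omega(t)=S\Phi(t)S^{-1}, \label{closed}
\end{equation}
where $S$ is bounded and invertible. Both $\Phi^\omega+h\Pi$ and
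$S(\Phi+h\Pi)S^{-1}$ belong to the trace class. So we can define the {\em index}
of the flow,
$$
\nu=\tr(S\Pi S^{-1}-\Pi).
$$

\begin{pr}\label{ell}
For an elliptic flow, $\partial_\Theta u^\Theta$ is an elliptic function of
$\Theta$ with the periods $\omega,\omega'$. It has at most $\nu$ distinct poles in
a period cell.
\end{pr}
{\bf Proof.} The group law gives $\Phi^{\Theta+\omega}=S\Phi^\Theta S^{-1}$, and
clearly $\Phi^{\Theta+\omega'}=\Phi^\Theta$. Hence
$\partial_\Theta u^\Theta=\tr\partial_x\Phi^\Theta$ has both periods. By
(\ref{logD}), its poles lie among the zeros of $\Delta$. The function
$f=\partial_\Theta\ln\Delta$ satisfies
$$
f(\Theta+\omega')=f(\Theta),\qquad f(\Theta+\omega)=f(\Theta)+h\nu .
$$
Since ${\rm Im}(\omega'/\omega)>0$, integration around a cell shows that $\Delta$
has $h\nu\omega'/2\pi{\rm i}=\nu$ zeros in it.\eop

\section{Symmetry Constraint and Elliptic Calogero-Moser System}
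\subsection{Dynamics of Poles}
We impose the constraint of \cite{BK,BKO},
\begin{equation}
\partial_\Theta u^\Theta=\partial_xu^\Theta\quad\text{for all }\Theta,
\qquad\text{that is,}\qquad u^\Theta(x)=u(x+\Theta). \label{constraint}
\end{equation}
The CM system is
\begin{equation}
\ddot q_j=4\sum_{k\ne j}V'(q_j-q_k),\qquad j=1,\dots,n, \label{CM}
\end{equation}
where the dot is $\partial_y$. In the trigonometric case
$V(x)=\gamma^2/\sinh^2\gamma x$. In the elliptic case $V=\wp$ is the Weierstrass
function with the periods $\omega,\omega'$; every lattice has a basis of this
form. The positions $q_j$ are distinct modulo periods. We say that a frame
satisfying (\ref{constraint}) {\em produces} a solution $q_j(y)$ if
\begin{equation}
u_x=\sum_{j=1}^nV(x-q_j)+C,\qquad \partial_xC=0, \label{ansatz}
\end{equation}
for some fixed values of $t_3,t_4,\dots$

\begin{pr}\label{poles}
Let a frame satisfy (\ref{constraint}), and let $t_2,t_3,\dots$ be generic. If
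$N<\infty$, then (\ref{ansatz}) holds with trigonometric $V$ and $n\le N$. If the
flow is elliptic of index $\nu$, then (\ref{ansatz}) holds with $V=\wp$ and
$n\le\nu$. In both cases the poles obey (\ref{CM}).
\end{pr}
{\bf Proof.} By (\ref{logD}) and (\ref{constraint}), $u$ continues meromorphically
to all $x$. Consider a pole $x=q(t_2,\dots)$ at a generic point, and let
$u\sim\alpha(x-q)^{-m}$. In (\ref{KP3}) the terms $u_{xxxx}$ and $(u_x^2)_x$ have
poles of orders $m+4$ and $2m+3$, and the other terms have order at most $m+2$.
Hence $m=1$, and the leading coefficient gives $\alpha=-1$. Write
$u=-(x-q)^{-1}+f$ with $f$ holomorphic. The coefficient of $(x-q)^{-2}$ in
(\ref{KP3}) gives
\begin{equation}
\ddot q=4f_{xx}(q). \label{newton}
\end{equation}

If $N<\infty$, then $\Delta$ is a polynomial in $e^{h\Theta}$ of degree at most
$N$. So $u$ is rational in $e^{hx}$, bounded as ${\rm Re}\,hx\to\pm\infty$, and has
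at most $N$ poles modulo $\omega'$. If the flow is elliptic, then $u_x$ is an
elliptic function with at most $\nu$ poles, by Proposition \ref{ell}. In both
cases Liouville's theorem gives (\ref{ansatz}). Since $V$ is even, (\ref{newton})
becomes (\ref{CM}).\eop

The case $N<\infty$ is the result of \cite{BKO}, and the passage from
(\ref{ansatz}) to (\ref{CM}) is classical \cite{Kr}. Note that a frame of finite
rank gives finitely many poles in a period strip. So infinite rank is necessary
for the elliptic system.

\subsection{Solutions of the Constraint}
We say that a frame is {\em of Riccati type} if, for a constant bounded
operator $Z$,
\begin{equation}
\Psi_x=(Z+h+\Phi)\Psi,\qquad \wt\Psi_x=\wt\Psi(\Phi-Z),\qquad
\Psi\wt\Psi=[Z,\Phi]+\Phi^2+h\Phi. \label{ric}
\end{equation}
Such frames are constructed from initial data by the usual linearization of the
Riccati equation (cf.\ \cite{GK,DMH}).

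\begin{pr}\label{build}
Let $Z,\Phi_0$ be bounded operators, let $\Phi_0+h\Pi$ belong to the trace class,
and let
\begin{equation}
[Z,\Phi_0]+\Phi_0^2+h\Phi_0=ab \label{rank1}
\end{equation}
for a column $a\neq0$ and a row $b$. Then near $t=0$ there is a frame of Riccati
type with $u=\tr(\Phi+h\Pi)$ and $\Phi(0)=\Phi_0$, $\Psi(0)=a$, $\wt\Psi(0)=b$. If
$S$ commutes with $Z$ and (\ref{closed}) holds at $t=0$, then it holds for all $t$.
\end{pr}
{\bf Proof.} Put
$$
{\cal R}=\begin{pmatrix}0&-1\\0&h\end{pmatrix},\qquad
{\cal Z}=\begin{pmatrix}Z&-1\\0&Z+h\end{pmatrix},\qquad E(t)=e^{\xi({\cal Z})},
$$
with the radius $R>\|{\cal Z}\|$, and define
$$
\begin{pmatrix}F\\G\end{pmatrix}=E(t)\begin{pmatrix}1\\\Phi_0\end{pmatrix},\qquad
(-\wt G,\ \wt F)=(-\Phi_0,\ 1)E(t)^{-1}.
$$
Explicitly,
\begin{equation}
hF=e^{\xi(Z)}(\Phi_0+h)-e^{\xi(Z+h)}\Phi_0,\qquad G=e^{\xi(Z+h)}\Phi_0. \label{FG}
\end{equation}
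Near $t=0$ the operators $F,\wt F$ are invertible, and $\wt FG=\wt GF$. We set
$$
\Phi=GF^{-1}=\wt F^{-1}\wt G,\qquad \Psi=\wt F^{-1}a,\qquad \wt\Psi=bF^{-1}.
$$

Write $\Phi_0=K-h\Pi$. The operator $\Phi_0(\Phi_0+h)$ belongs to the trace class,
so by (\ref{rank1}) the same is true of $[Z,\Pi]$. We have
$$
G+h\Pi F=-h(1-\Pi)e^{\xi(Z+h)}\Pi+h\Pi e^{\xi(Z)}(1-\Pi)
+\text{terms with the factor }K .
$$
Since $\|[Z^k,\Pi]\|_1\le k\|Z\|^{k-1}\|[Z,\Pi]\|_1$, the operator $\Phi+h\Pi$ is
holomorphic in the trace norm, and $u$ is well defined.

For any two points $t,s$,
$$
\Phi(s)-\Phi(t)=\wt F(t)^{-1}\,(-\Phi_0,\ 1)\,E(s-t)
\begin{pmatrix}1\\\Phi_0\end{pmatrix}F(s)^{-1}.
$$
For the shift $T=T_z$ we have $E(s-t)=1-{\cal Z}/z$, and (\ref{rank1}) means that
$(-\Phi_0,\ 1){\cal Z}\binom{1}{\Phi_0}=ab$. This proves (\ref{L3}). Its trace is
$z(u-Tu)=(T\wt\Psi)\Psi$. Next,
$$
TF=\Bigl(1-\frac{Z-\Phi}{z}\Bigr)F,\qquad
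T^{-1}\wt F=\wt F\Bigl(1-\frac{Z+h+\Phi}{z}\Bigr),
$$
and hence
\begin{equation}
z(\Psi-T\Psi)=(Z+h+T\Phi)\Psi,\qquad z(\wt\Psi-T\wt\Psi)=(T\wt\Psi)(\Phi-Z).
\label{shift}
\end{equation}
The limit $z\to\infty$ gives the first two equations (\ref{ric}). The third one
follows from $F_x=ZF-G$, $G_x=(Z+h)G$ and $\Phi_x=\Psi\wt\Psi$. By (\ref{L3}),
$$
(T\Phi-\Phi)\Psi=(Tu-u)\Psi,\qquad (T\wt\Psi)(\Phi-T\Phi)=(u-Tu)T\wt\Psi .
$$
These relations turn (\ref{shift}) into (\ref{L1}), (\ref{L2}), and (\ref{KP})
follows.

Finally, $E(t)$ maps the graph of $\Phi_0$ onto the graph of $\Phi(t)$. The
operator $e^{\Theta{\cal R}}=1+c{\cal R}$ maps the graph of $\Phi$ onto that of
$\Phi^\Theta$, and $S\oplus S$ maps it onto that of $S\Phi S^{-1}$. Both operators
commute with $E(t)$, which proves the last statement.\eop

For a finite or countable set of points $q_j$ we introduce the data
\begin{equation}
\begin{gathered}
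\Phi_0=\diag\frac{h}{e^{hq_j}-1},\qquad a_j=b_j=\frac{\gamma}{\sinh\gamma q_j},\\
Z=L-\gamma,\qquad L_{jk}=\frac{\gamma}{\sinh\gamma(q_j-q_k)}\quad(j\ne k).
\end{gathered}\label{data}
\end{equation}
They satisfy (\ref{rank1}) for any diagonal entries $L_{jj}$. Indeed,
$h/(e^{hq}-1)=\gamma\coth\gamma q-\gamma$, and (\ref{rank1}) reduces to
$\coth^2A-1=\sinh^{-2}A$ on the diagonal and to
$\coth B-\coth A=\sinh(A-B)/(\sinh A\sinh B)$ off the diagonal. For finitely many
points and $L_{jj}=-\dot q_j/2$, the matrix $L$ is the usual {\em Lax matrix} of
the trigonometric CM system. Its eigenvalues are integrals of motion.

\begin{pr}\label{velocity}
Let a frame be of Riccati type, and let $u_x=\wt\Psi\Psi$. Then it satisfies
(\ref{constraint}). A point $q$ is a pole of $u$ if and only if $h/(e^{hq}-1)$ is
an eigenvalue of $\Phi$ at $x=0$, and the residue is minus its algebraic
multiplicity. If the frame has the form (\ref{data}) at $t=0$, then the poles
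$q_j$ have the velocities $\dot q_j(0)=-2L_{jj}$.
\end{pr}
{\bf Proof.} By (\ref{ric}), the operators $\Phi^\Theta(x)$ and
$e^{-\Theta Z}\Phi(x+\Theta)e^{\Theta Z}$ solve the same equation (\ref{gen}) in
$\Theta$, so they coincide. Therefore
$$
\partial_\Theta u^\Theta=\tr\partial_x\Phi^\Theta=\tr\Phi_x(x+\Theta)=u_x(x+\Theta),
$$
which gives (\ref{constraint}). Also
$\partial_x\Phi^\Theta=\partial_\Theta\Phi^\Theta+[Z,\Phi^\Theta]$. As in the
previous proof, $[Z,\Pi]$ belongs to the trace class. Its trace is zero, since it
is block off-diagonal. Hence $\tr[Z,\Phi^\Theta]=0$, and
$\partial_\Theta u^\Theta=\partial_\Theta\tr(\Phi^\Theta+h\Pi)$. By (\ref{logD}),
the sum $u(x+\Theta)+\partial_\Theta\ln\Delta$ does not depend on $\Theta$. This
proves the statement on poles.

In the case (\ref{data}) the eigenvalues $\lambda_j=h/(e^{hq_j}-1)$ are simple and
isolated, so $\dot\lambda_j=(\Phi_y)_{jj}$ at $t=0$. By (\ref{Phixy}) and
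(\ref{ric}),
$$
\Phi_y=L\,ab+ab\,L+[\Phi_0,ab].
$$
The matrix $ab$ is symmetric, and the off-diagonal part of $L$ is antisymmetric.
Thus $\dot\lambda_j=2L_{jj}a_j^2$. On the other hand,
$\dot\lambda_j=-a_j^2\dot q_j$.\eop

\subsection{Completeness}
\begin{pr}\label{complete}
Every solution of the elliptic CM system with $n$ particles is produced by the
constraint (\ref{constraint}) for an elliptic flow of index $n$. Every solution of
the trigonometric CM system with $n$ particles is produced by this constraint for
a frame of rank $n$.
\end{pr}
{\bf Proof.} Let $q_j,\dot q_j$ be the initial data. We choose the origin of $x$
so that no $q_j$ is a period. In the trigonometric case we take the data
(\ref{data}) with $L_{jj}=-\dot q_j/2$.

In the elliptic case we take the space $\ell^2$ with the basis $e_{j,m}$,
$1\le j\le n$, $m\in\mathbb Z$, and the data (\ref{data}) for the points
$$
q_{j,m}=q_j+m\omega,\qquad L_{(j,m),(j,m)}=-\dot q_j/2 .
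$$
Let $\Pi$ be the projector onto the span of $e_{j,m}$ with $m<0$, and let
$Se_{j,m}=e_{j,m+1}$. The entries of $L$ depend on $m,m'$ only through $m-m'$ and
decay exponentially in $|m-m'|$. So $Z$ is bounded and commutes with $S$. The
entries of $a$ and of the diagonal operator $\Phi_0+h\Pi$ decay exponentially as
$m\to\pm\infty$. So $a\in\ell^2$, and $\Phi_0+h\Pi$ belongs to the trace class.

The entries of $1-c(\omega)\Phi_0$ are $(e^{hq}-e^{h\omega})/(e^{hq}-1)$ with
$q=q_{j,m}$. They are nonzero and have nonzero limits as $m\to\pm\infty$, so
$\Phi_0^\omega$ is defined. The transformation (\ref{flow}) sends $h/(e^{hq}-1)$ to
$h/(e^{h(q-\Theta)}-1)$. Hence $\Phi_0^\omega=S\Phi_0S^{-1}$. The operator
$S\Pi S^{-1}-\Pi$ is the projector onto the span of $e_{1,0},\dots,e_{n,0}$. By
Proposition \ref{build}, we obtain a frame whose flow is elliptic of index $n$.

In both cases $u_x=\tr\Phi_x=\wt\Psi\Psi$. By Proposition \ref{velocity}, the frame
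satisfies (\ref{constraint}), and at $t=0$ the potential has exactly $n$ poles
modulo periods, with residues $-1$ and with the prescribed positions and
velocities. These poles remain distinct for small $t$. They obey (\ref{ansatz}) and
(\ref{CM}) by Proposition \ref{poles}, for generic times and hence, by continuity,
for all small times. By uniqueness for the initial value problem, they form the
given solution.\eop

\section{Degenerate Generators and Trigonometric Calogero-Moser System}
We now determine which of the trigonometric solutions can be produced by frames
with a degenerate generator. In this section $N<\infty$.

\subsection{Minimal Frames}
We call a frame {\em minimal} if the values of $\Psi$ span $\mathbb C^N$ and the
values of $\wt\Psi$ span the dual space.

\begin{pr}\label{minimal}
Let a frame be of Riccati type, and let a point $t^0$ be fixed. The frame is
minimal if and only if $\Phi$ and $\Phi+h$ are invertible at $t^0$ and the matrices
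$Z$, $Z+h$ have no common eigenvalue.
\end{pr}
{\bf Proof.} At the point $t^0$ put $a=\Psi$, $b=\wt\Psi$, $P=Z-\Phi$,
$Q=Z+h+\Phi$. Call {\em singular} an eigenvector $v$ of $P$ with $bv=0$, and also a
left eigenvector $\ell$ of $Q$ with $\ell a=0$. We first show that the frame is
minimal if and only if there are no singular vectors.

If $\wt\Psi v\equiv0$, then $\Phi(t)v$ is constant by (\ref{L3}), and
$\wt\Psi Pv=-\wt\Psi_xv\equiv0$. So the space of such $v$ is $P$-invariant, and if
it is nonzero, it contains a singular vector. Conversely, let $Pv=\mu v$, $bv=0$.
The functions $f=\wt\Psi v$ and $g=(\Phi(t)-\Phi(t^0))v$ satisfy the linear system
$f_x=\wt\Psi g-\mu f$, $g_x=\Psi f$ and vanish at $t^0$. Thus $f$ vanishes on a line
parallel to the $x$-axis, and hence identically. For rows the argument is the same.

The last equation (\ref{ric}) at $t^0$ can be written in the following ways:
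\begin{align}
ab&=(Z+h)\Phi-\Phi P=Z(\Phi+h)-(\Phi+h)P, \label{right}\\
ab&=Q\Phi-\Phi Z=Q(\Phi+h)-(\Phi+h)(Z+h), \label{left}\\
h\,ab&=(\Phi+h)(Z+h)\Phi-\Phi Z(\Phi+h). \label{both}
\end{align}
Let $\Phi$ and $\Phi+h$ be invertible. If $v$ is singular with the eigenvalue $\mu$,
then by (\ref{right}) the vectors $\Phi v$ and $(\Phi+h)v$ are eigenvectors of $Z+h$
and of $Z$ with this eigenvalue. A singular row gives a common eigenvalue by
(\ref{left}). This proves sufficiency.

Now let there be no singular vectors. Suppose that $\ker\Phi\ne0$. If $b$ vanishes
on $\ker\Phi$, then this kernel is $P$-invariant by (\ref{right}) and contains a
singular vector. Otherwise (\ref{right}) shows that $a$ lies in the range of $\Phi$.
Then the left kernel of $\Phi$ annihilates $a$, is $Q$-invariant by (\ref{left}),
and contains a singular row. Hence $\Phi$ is invertible. The second expressions in
(\ref{right}), (\ref{left}) give the same for $\Phi+h$.

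Finally, suppose that $Zv_0=\mu v_0$ and $\ell_0(Z+h)=\mu\ell_0$ with
$v_0,\ell_0\ne0$. Put $v=(\Phi+h)^{-1}v_0$ and $\ell=\ell_0(\Phi+h)^{-1}$. By
(\ref{both}), $(\ell a)(bv)=0$. If $bv=0$, then $Pv=\mu v$ by (\ref{right}). If
$\ell a=0$, then $\ell Q=\mu\ell$ by (\ref{left}). In either case we get a singular
vector, which is impossible.\eop

The next statement shows that for minimal frames the constraint itself forces the
equations (\ref{ric}).

\begin{pr}\label{rigid}
Let a minimal frame satisfy (\ref{constraint}), and let $\tau$ be a
$\tau$-function for $u$ such that $\tau\Delta$ is a $\tau$-function for all small
$\Theta$. Then the frame is of Riccati type.
\end{pr}
{\bf Proof.} We regard all objects as functions of $t$ and of small $\Theta$, and
put $\delta=\partial_x-\partial_\Theta$. Then $\delta u^\Theta=0$.

{\em Step 1. The function $\delta\tr\Phi^\Theta$ does not depend on $t$.} Let
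$$
\kappa(\Theta;t)=\delta\ln(\tau\Delta)=\tr\Phi^\Theta-u^\Theta .
$$
Applying $\delta$ to the logarithm of (\ref{fay}) for $\tau\Delta$, we get
$(1-T_z)(1-T_w)\kappa=0$. Hence $(\ln T_z)(\ln T_w)\kappa=0$ as a series in
$1/z,1/w$. This means that all second $t$-derivatives of $\kappa$ vanish.

Near a generic point, let $\lambda_j(t)$ be the distinct eigenvalues of the initial
matrix $\Phi(t)$, with constant multiplicities $k_j$. From
$\Delta=\prod(1-c\lambda_j)^{k_j}$ we find
$$
\kappa(\Theta;t)-\kappa(0;t)=\sum_j\frac{m_j}{c^{-1}-\lambda_j},\qquad
m_j=k_j(\lambda_j^2+h\lambda_j-\partial_x\lambda_j).
$$
The second $t_k$-derivative of this rational function of $c^{-1}$ vanishes, and its
third order poles give $m_j(\partial_{t_k}\lambda_j)^2=0$ for all $j,k$. So for each
$j$ either $m_j\equiv0$, or $\lambda_j$ and $m_j$ are constant. Therefore
$\partial_\Theta\kappa$ does not depend on $t$. Neither does $\partial_x\kappa$, and
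$\delta\tr\Phi^\Theta=\delta\kappa$.

{\em Step 2. Construction of $Z$.} From now on we omit the superscript $\Theta$. We
apply $\delta$ and $T_z^{-1}$ to the trace of (\ref{L3}). By Step 1,
$$
(\delta\wt\Psi)\,T_z^{-1}\Psi+\wt\Psi\,T_z^{-1}\delta\Psi=0 .
$$
Since $\delta u=0$, the functions $\delta\Psi$, $\delta\wt\Psi$ solve (\ref{L1}),
(\ref{L2}). By (\ref{Dk}),
$(\delta\wt\Psi)\partial_x^k\Psi+\wt\Psi\partial_x^k\delta\Psi=0$ for all $k$. Thus,
for fixed $\Theta,t_2,t_3,\dots$ and independent $x,x'$,
$$
\delta\wt\Psi(x)\,\Psi(x')+\wt\Psi(x)\,\delta\Psi(x')=0 .
$$
Minimality persists for small $\Theta$, and wave functions are determined by their
values on a line. So the vectors $\wt\Psi(x)$ and $\Psi(x')$ span the whole spaces.
It follows that
$$
\delta\Psi=Z\Psi,\qquad \delta\wt\Psi=-\wt\Psi Z
$$
on this line, for some matrix $Z=Z(\Theta)$. Both sides are wave functions, so these
relations hold for all $t$. By (\ref{L3}), the matrix $B=\delta\Phi-[Z,\Phi]$ is
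invariant under $T_z$, and so it depends only on $\Theta$.

{\em Step 3. The matrix $B$ vanishes.} Applying $\delta$ to the equation
$\partial_\Theta\Psi=(\Phi+h)\Psi$, we get $(\partial_\Theta Z)\Psi=B\Psi$. Applying
it to $\partial_\Theta\wt\Psi=\wt\Psi\Phi$, we get
$-\wt\Psi\,\partial_\Theta Z=\wt\Psi B$. By minimality, $B=\partial_\Theta Z=-B$, so
$B=0$. Now $\partial_x=\delta+\partial_\Theta$ and (\ref{gen}) give (\ref{ric}).\eop

\subsection{Criterion of Completeness}
\begin{pr}\label{criterion}
A solution of the trigonometric CM system with $n$ particles is produced by the
constraint (\ref{constraint}) for some flow with a degenerate generator, of any
finite rank, if and only if no two eigenvalues of its Lax matrix differ by $h$. In
this case the least possible rank of the generator is $n$.
\end{pr}
{\bf Proof.} {\em Necessity.} Let a frame with a degenerate generator produce the
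solution. Let $U$ be the span of the values of $\Psi$, and let
$U_0=\{v\in U:\wt\Psi v\equiv0\}$. By (\ref{null}), $\Phi+h$ maps $\mathbb C^N$ into
$U$, and $\Phi$ vanishes on $U_0$. So the frame descends to a minimal frame on
$U/U_0$. This does not change $u^\Theta$, and it changes $\Delta$ only by a power of
$e^{h\Theta}$. By Proposition \ref{rigid}, the new frame is of Riccati type.

Choose the origin $t=0$ in the domain of the frame, at the values of
$t_3,t_4,\dots$ for which (\ref{ansatz}) holds. By Proposition \ref{minimal}, $0$
and $-h$ are not eigenvalues of $\Phi(0)$, so each eigenvalue has the form
$h/(e^{hq}-1)$. The constraint gives $u_x=\wt\Psi\Psi$, and Proposition
\ref{velocity} applies. It shows that $\Phi(0)$ has exactly the $n$ simple
eigenvalues $h/(e^{hq_j}-1)$. In particular, $N\ge\dim U/U_0=n$.

In an eigenbasis of $\Phi(0)$, the diagonal part of (\ref{rank1}) reads
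$a_jb_j=\gamma^2/\sinh^2\gamma q_j$. After a rescaling of the basis, $a$ and $b$ take
the form (\ref{data}). The off-diagonal part of (\ref{rank1}) then gives the
off-diagonal entries of $L=Z+\gamma$ as in (\ref{data}), and Proposition
\ref{velocity} gives $L_{jj}=-\dot q_j/2$. Thus $Z+\gamma$ is the Lax matrix. By
Proposition \ref{minimal}, no two of its eigenvalues differ by $h$.

{\em Sufficiency.} Take the frame of rank $n$ from Proposition \ref{complete}. By
Proposition \ref{minimal}, it is minimal. We have to represent it in the form
(\ref{weights}), (\ref{pairing}).

Theorem 3.1 of \cite{KG}, after transposition, states that
$\det(e^{\xi(A_1)}X+e^{\xi(A_2)})$ is a $\tau$-function if $A_1X-XA_2$ has rank at
most one. By (\ref{both}), this condition holds for $A_1=Z+h$, $A_2=Z$,
$X=-\Phi_0(\Phi_0+h)^{-1}$. Hence, by (\ref{FG}),
$$
\tau=e^{-\tr\xi(Z)}\det F
$$
is a $\tau$-function, and $-\partial_x\ln\tau=\tr\Phi=u$. Its Cauchy kernel is
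rational in $z,w$. By (\ref{shift}), the functions $T_z^{-1}\Psi$ and $T_z\wt\Psi$ at
$t=0$ are rational in $z$. We take $R$ so large that all poles, except $z=w$, lie
inside the circle. Following \cite{ANP}, we put
$$
\rho(z)=\frac{T_z^{-1}(\tau\Psi)}{z\tau}\Big|_{t=0},\qquad
\wt\rho(z)=\frac{T_z(\tau\wt\Psi)}{z\tau}\Big|_{t=0}.
$$
At $t=0$ the integrals (\ref{inner}) are given by the residues at $z=w$, and they
equal $\wt\rho(z)$ and $-\rho(w)$. So the wave functions defined by these weights
have the same values $T_z\wt\Psi(0)$, $T_w^{-1}\Psi(0)$ as the given ones, and
therefore coincide with them. By (\ref{L3}), the double integral in (\ref{weights})
differs from $\Phi$ by a constant matrix.

It remains to correct this constant and the pairing. Add to $\rho$ a finite sum
$\sum_i\alpha_i\wt\psi(z;s_i)$ with constant columns $\alpha_i$. By the Hirota
identity, this does not change $\Psi$, and hence it does not change $\Phi_<$. So
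the double integral changes by the same amount as $\oint\rho\wt\rho\,dz$, namely by
$\sum_i\alpha_i\wt\Psi(s_i)$. By minimality this matrix is arbitrary, and we make
the double integral equal to $\Phi$.

Next add to $\wt\rho$ a finite sum $\sum_i\psi(z;s'_i)\beta_i$ with constant rows
$\beta_i$. This changes neither $\wt\Psi$ nor the double integral. It changes
$\oint\rho\wt\rho\,dz$ by the arbitrary matrix $\sum_i\Psi(s'_i)\beta_i$, and we
achieve (\ref{pairing}).\eop

The criterion also holds for the second form of the constraint used in \cite{BKO},
$\partial_\Theta(\tau\Delta)=\partial_x(\tau\Delta)$. This form implies
(\ref{constraint}). Conversely, (\ref{FG}) gives $F-cG=e^{-\Theta Z}F(x+\Theta)$, so
the $\tau$-function constructed above satisfies $\tau\Delta=\tau(x+\Theta)$.

\subsection{Missing Solutions}
Let $\mu_j$ be the eigenvalues of $L$. For fixed positions, the product
$\prod_{j\ne k}(\mu_j-\mu_k-h)$ is a polynomial in the velocities with the leading
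part $\prod_{j\ne k}(L_{jj}-L_{kk})$. Thus the reduction of \cite{BKO} gives generic
solutions, but for $n\ge2$ and any initial positions it misses a nonempty
hypersurface of velocities. The simplest example is
\begin{equation}
q_1=-q_2=q,\qquad \cosh hq=e^{-h^2y}\cosh hq(0). \label{example}
\end{equation}
Here $\dot q=-h\coth hq$ and $\ddot q=-h^3\cosh hq/\sinh^3hq=4V'(2q)$. The Lax matrix
$$
L=\frac{\gamma}{\sinh hq}\begin{pmatrix}\cosh hq&1\\-1&-\cosh hq\end{pmatrix}
$$
has the eigenvalues $\pm h/2$.

A generator with another parameter $h'=2\gamma'$ does not give this solution either.
The number $2\pi{\rm i}/h'$ must be a period of the set of poles, so $h'=\pm h/k$ with
a positive integer $k$. The criterion does not depend on the sign, and $k=1$ has been
considered. For $h'=h/k$, $k\ge2$, we have $2k$ particles $q_{j,m}=q_j+m\omega'$. Their
Lax matrix $L'$ acts on vectors with $f_{j,m+k}=-f_{j,m}$ and commutes with the shift
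of $m$. The column $e=(e^{-\gamma'q_{j,m}})$ is an eigenvector of this shift, so it
lies in a proper $L'$-invariant subspace. Hence there is a row $\ell\ne0$ with
$\ell L'=\mu\ell$ and $\ell e=0$. For $Y=\diag e^{-h'q_{j,m}}$ we have
$$
(L'+\gamma')Y-Y(L'-\gamma')=h'ee^{T}.
$$
Therefore $\ell YL'=(\mu+h')\ell Y$, and the criterion fails again. By Proposition
\ref{complete}, the solution (\ref{example}) is nevertheless produced by a
$2\times2$ M\"obius flow.

The elliptic flows have been defined here on the third level of the hierarchy. We
leave open whether they can also be generated by an operator acting on functions of
the spectral parameter.

\end{document}
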